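\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tf}{\widetilde f}
\newcommand{\hS}{\widehat S}
\newcommand{\hf}{\widehat f}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}
\title[Rotation sets and mixing in the universal covering]{Rotation sets and mixing\\ in the universal covering of a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism homotopic to the identity of a closed orientable surface of any positive genus. We prove that a lift of $f$ to the universal covering, commuting with the deck transformations, is transitive exactly when $f$ is transitive and the origin is interior to the homological rotation set. The lift is then topologically mixing, and every open set spreads as fast as a fundamental domain, up to a bounded delay. The last property is new also on the torus.
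\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge 1$, with universal covering $\tS$ and group of deck transformations $G$. A homeomorphism $f$ of $S$ homotopic to the identity has a lift $\tf$ that commutes with $G$. This lift is unique if $g\ge2$, while every lift qualifies if $g=1$. Write $[T]\in H_1(S,\Z)$ for the class of $T\in G$, and fix a continuous map $h\colon \tS\to H_1(S,\R)$ such that $h\circ T=h+[T]$ for all $T$. By the \emph{rotation set} $\rho(\tf)$ we mean the convex hull of the set of limits
\begin{equation}\label{eq:rot}
\lim_{k\to\infty}\frac{h(\tf^{n_k}(x_k))-h(x_k)}{n_k},\qquad x_k\in\tS,\quad n_k\to\infty.
\end{equation}
On the torus these limits already form a convex set, the rotation set of Misiurewicz and Ziemian \cite{MZ89}.

We are interested in whether a transitive $f$ remains transitive when lifted to $\tS$, and in how long the lift takes to carry one open set to another. We also consider the map $\hf$ induced by $\tf$ on the universal Abelian covering $\hS=\tS/[G,G]$. When $g\geq 2$ the rotation set is an invariant of $\hf$, so it is not clear in advance that it can decide the transitivity of $\tf$.

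On the torus the qualitative question is settled. Tal \cite{Tal} showed that the origin is interior to $\rho(\tf)$ if $\tf$ is transitive, and Guelman, Koropecki and Tal \cite{GKT} proved the converse for transitive $f$. Their conclusion was strengthened to topological mixing by Addas-Zanata \cite{AZ} for $C^{1+\epsilon}$ diffeomorphisms, and by Garc\'ia-Sassi and Tal \cite[Theorem D]{GT1} for homeomorphisms.

In higher genus, Boyland \cite{Boy} studied transitivity in $\hS$ for maps that are pseudo-Anosov relative to a finite set. Addas-Zanata and de Paula Jacoia \cite{AZJ} considered $C^{1+\epsilon}$ diffeomorphisms with a ``fully essential system of curves'', which is a homotopical hypothesis, and found a saddle in $\tS$ with heteroclinic connections to all its translates. Guih\'eneuf \cite{Gui} proved that the limits \eqref{eq:rot} form a convex set if $f$ is transitive and $\rho(\tf)$ has interior. Recently, Garc\'ia-Sassi and Tal \cite{GT2} showed that a homeomorphism in a relative pseudo-Anosov class has a monotone factor which is topologically mixing on $S$.

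Our main result extends the torus characterization to every genus and adds a control of the times.

\begin{theorem}\label{th:main}
Let $f$ be a homeomorphism of $S$ homotopic to the identity, and $\tf$ a lift commuting with $G$. The following are equivalent.
\begin{enumerate}
\item $f$ is transitive and $0$ is in the interior of $\rho(\tf)$.
\item $\hf$ is transitive.
\item $\tf$ is transitive.
\item $\tf$ is topologically mixing.
\item For all nonempty open sets $U,V\subset\tS$ and every compact set $K\subset \tS$, there is $N\in\N$ with the following property. If $k\ge1$, and $T_1,\dots,T_k\in G$ and $n_1,\dots,n_k\ge0$ satisfy $\tf^{n_i}(K)\cap T_i(K)\ne\emptyset$ for each $i$, then
$$\tf^m(U)\cap T_1\cdots T_k(V)\neq\emptyset\quad\text{for every } m\ge n_1+\dots+n_k+kN.$$
\end{enumerate}
\end{theorem}

For $g=1$, the equivalence of (1)--(4) is the content of \cite{Tal, GKT, GT1}. To our knowledge, the implications from (1) to (3) and from (2) to (1) and (3) are new for $g\ge2$, and (5) is new in every genus. The point of (5) is that $N$ does not depend on the $T_i$ or on the $n_i$, whereas mixing gives no such uniformity. In $\hS$ this determines, up to a bounded error, which translates of $V$ are met by each iterate of $U$.

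\begin{corollary}\label{co:shape}
Assume the conditions of theorem \ref{th:main}, and let $U,V\subset\hS$ be nonempty, open and relatively compact. There is $N\in\N$ such that, for all $n\ge N$,
$$(n-N)\rho(\tf)\cap H_1(S,\Z)\subset\{w\in H_1(S,\Z):\hf^n(U)\cap(V+w)\neq\emptyset\}\subset(n+N)\rho(\tf).$$
\end{corollary}

The second inclusion expresses bounded deviations, which are known (see \cite{LCT} for the torus and \cite{Lel, Gui} for higher genus). It shows that the first inclusion is optimal apart from the value of $N$.

The proof uses Le Calvez's transverse foliations \cite{LC} and follows the ideas of the forcing theory of Le Calvez and Tal \cite{LCT}. We need a variant of their forcing lemma in which an end of an itinerary may be an arc, and we prove it below. Forcing was applied to continua of the torus in \cite{GT1}, and both \cite{GT1} and \cite{GT2} obtain mixing from intersections of stretched continua. Here the main step is to show that the directions at infinity reached from an open set leave no gaps. Section 2 contains the quoted results and the tools about foliations. In section 3 we state a technical result, theorem \ref{th:tech}, deduce theorem \ref{th:main} and corollary \ref{co:shape} from it, and then prove it.

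\section{Notations and preliminary results}

We give $S$ a metric of constant curvature, so that $\tS$ is the Euclidean or the hyperbolic plane, and we compactify $\tS$ by its circle at infinity $\partial\tS$. We take $h$ to be Lipschitz, for instance by integrating closed $1$-forms. Paths and their images are denoted by the same letter. Recall that for a transitive homeomorphism of a surface, a residual set of points have dense forward and backward orbits.

A subset of $H_1(S,\R)$ \emph{positively spans} if $0$ is interior to its convex hull. In that case some finite subset positively spans, and so does any small perturbation of that subset. A finite family of integer classes that positively spans has a vanishing linear combination with positive integer coefficients.

The rotation vector of an invariant probability $\mu$ is $\rho(\mu)=\int_S(h\circ\tf-h)\,d\mu$. It is standard that $\rho(\tf)$ is the convex hull of the rotation vectors of ergodic measures. We denote the intersection form by $\wedge$.

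\begin{theorem}\label{th:periodic}
\textup{(a) (Franks \cite{Fr})} If $g=1$, every rational vector in the interior of $\rho(\tf)$ is the rotation vector of a periodic orbit.

\textup{(b) (Lellouch \cite[Th\'eor\`eme C]{Lel}; see also \cite[Theorem A]{GGL})} If $g\ge2$ and $\mu,\nu$ are ergodic with $\rho(\mu)\wedge\rho(\nu)\ne0$, then $\rho(\mu)$ is a limit of rotation vectors of periodic orbits.
\end{theorem}

Since $\wedge$ is nondegenerate, it follows in every genus that the rotation vectors of periodic orbits positively span whenever $0\in\inter\rho(\tf)$. The next result is needed only for corollary \ref{co:shape}.

\begin{theorem}[Stromquist and Woodall \cite{SW}]\label{th:SW}
Given $d$ nonatomic Borel probabilities on a compact interval and $t\in[0,1]$, some union of at most $d$ subintervals has measure $t$ for all of them.
\end{theorem}

The existence of maximal isotopies \cite{BCL} and the main theorem of \cite{LC} give the following.

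\begin{theorem}[B\'eguin, Crovisier and Le Roux; Le Calvez]\label{th:fol}
There is an isotopy from the identity to $f$, which lifts to an isotopy from the identity to $\tf$, with the following property. Let $D$ be the complement of the set of points fixed throughout the isotopy. Then $D$ has a nonsingular oriented topological foliation such that the isotopy path of each point of $D$ is homotopic in $D$, with fixed endpoints, to a path positively transverse to the foliation.
\end{theorem}

Each condition of theorem \ref{th:main} implies that $f$ is transitive, and \emph{we assume this from now on}. The components of $D$ are open and invariant, so $D$ is connected and dense. Its universal covering $P$ is a plane. Let $\Gamma$ be the group of deck transformations of $P$, and let $F\colon P\to P$ be the lift of $f|_D$ given by the isotopy, which commutes with $\Gamma$. The inclusion $D\subset S$ lifts to a map $p\colon P\to\tS$ and induces a homomorphism $\theta\colon\Gamma\to G$, with $pF=\tf p$ and $pT=\theta(T)p$. For $T\in\Gamma$ we write $[T]=[\theta(T)]$, and we set
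$$\Gamma_0=\ker\theta,\qquad \Gamma_1=\{T\in\Gamma:[T]=0\}.$$
The map $p$ is a covering onto its image, with group $\Gamma_0$.

Unless otherwise stated, leaves are those of the lifted foliation of $P$, and transverse means positively transverse. We use the following standard facts (see \cite{LCT}).

\begin{itemize}
\item Each leaf $\phi$ is a properly embedded line. It bounds a closed \emph{backward half-plane} $\phi^-$ and a closed \emph{forward half-plane} $\phi^+$. A transverse path meets $\phi$ at most once, passing from $\phi^-$ to $\phi^+$. Hence a compact transverse path meets exactly its two end leaves and the leaves that separate them.
\item Each $x\in P$ has a \emph{trajectory}, a transverse path $\gamma_x\colon\R\to P$ with $\gamma_x(n)=F^n(x)$ for $n\in\Z$. We choose trajectories so that $\gamma_{TF^n(x)}(t)=T\gamma_x(t+n)$. Their existence gives $F(\phi^+)\subset\inter\phi^+$ and $F^{-1}(\phi^-)\subset\inter\phi^-$.
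\item The union of the leaves met by a transverse path $\lambda\colon\R\to P$ is open. It can be identified with $\R^2$ so that leaves are vertical lines and $\lambda(t)=(t,0)$.
\item If a nonconstant transverse path goes from $\phi$ to $T\phi$, with $T\in\Gamma$, there is a transverse path $\lambda\colon\R\to P$ with $\lambda(0)\in\phi$ and $\lambda(t+1)=T\lambda(t)$. We call it \emph{$T$-periodic}, of class $[T]$. It projects to a loop of $D$. By sliding along leaves, finitely many such loops can be put in general position, so that their union is a finite graph.
\end{itemize}

All half-planes below are bounded by leaves. Since distinct leaves are disjoint, connectedness gives:
\begin{equation}\label{eq:disjoint}
\text{two half-planes are disjoint if each has a boundary point outside the other.}
\end{equation}

A proper path $\sigma\colon\R\to P$ \emph{joins} the half-planes $H_0$ and $H_1$ if $\sigma(-t)\in H_0$ and $\sigma(t)\in H_1$ for all large $t$. Suppose that $H_0\cup H_1$ is disjoint from $H_0'\cup H_1'$, that $\sigma$ joins $H_0$ and $H_1$, and that $\sigma'$ joins $H_0'$ and $H_1'$. Then the intersection number of $\sigma$ and $\sigma'$ is defined modulo $2$. It depends only on the half-planes, because $P$ is simply connected and any two proper rays in a half-plane are properly homotopic in it. When it is odd we call the two pairs \emph{linked}. In that case every such $\sigma$ meets every such $\sigma'$.

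A \emph{segment} is a transverse path $a$ in $P$ defined on a nontrivial compact interval. We write $a^-$ for the backward half-plane of its initial leaf and $a^+$ for the forward half-plane of its final leaf. It is \emph{admissible} if $F^n(a^-)\cap a^+\ne\emptyset$ for some $n\ge0$. Subsegments of trajectories and of admissible segments are admissible. Two segments \emph{cross}, written $a\pitchfork b$, if $a^-,a^+,b^-,b^+$ are pairwise disjoint and $(a^-,a^+)$ is linked with $(b^-,b^+)$. This is a version of the transverse intersection of \cite{LCT}. If $a\pitchfork b$, each segment avoids the half-planes of the other, so they have a common point which is an endpoint of neither.

\begin{lemma}\label{lm:cross}
Let $a,b$ be segments, neither of which meets the end leaves of the other. If their intersection number is odd, then $a\pitchfork b$. If instead these hypotheses hold for the images under $p$ of the segments and of their end leaves, then $a\pitchfork Rb$ for some $R\in\Gamma_0$.
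\end{lemma}

\begin{proof}
The segments meet at a point outside the four half-planes. So $a$ avoids $b^\pm$ and $b$ avoids $a^\pm$, and the half-planes are disjoint by \eqref{eq:disjoint}. Extending $a$ and $b$ by proper rays in their own half-planes adds no intersections, so the pairs are linked. For the second statement, note that the intersection number of $p(a)$ and $p(b)$ is the sum over $R\in\Gamma_0$ of those of $a$ and $Rb$.
\end{proof}

A \emph{source} is a pair $u=(\alpha,A)$, where $\alpha$ is a compact path in $P$ and $A$ is a forward half-plane that meets $\alpha$; we put $u^-=\alpha$. A \emph{sink} is a pair $v=(\beta,B)$, where $\beta$ is a compact path and $B$ is a backward half-plane that meets $\beta$; we put $v^+=\beta$. The paths $\alpha$ and $\beta$ need not be transverse. We write $u\prec v$ in each of these cases:
\begin{itemize}
\item $u$ and $v$ are segments and $u^+\cup v^-=P$ (so that $u^-\subset v^-$ and $v^+\subset u^+$);
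\item $u=(\alpha,A)$ is a source, $v$ is a segment and $\alpha\cup A\subset v^-$;
\item $u$ is a segment, $v=(\beta,B)$ is a sink and $\beta\cup B\subset u^+$;
\item $u$ is a source and $v$ is a sink.
\end{itemize}
For $n\ge0$, we write $u\to_n v$ if $u\prec v$ and $F^n(u^-)\cap v^+\neq\emptyset$, and we write $u\to v$ if this holds for some $n$. For segments, $u\to v$ means that some trajectory runs through the leaves of $u$ and afterwards through those of $v$. If at least one of $u,v$ is a segment, then $u\to_n v$ implies $u\to_{n+1}v$. All these relations are $\Gamma$-invariant, and they depend on a segment only through its end leaves.

When $u$ and $v$ are segments, the next lemma is essentially \cite[Proposition 20]{LCT}.

\begin{lemma}\label{lm:forcing}
If $u\to_n a\pitchfork b\to_m v$, then $u\to_k v$ for every $k\ge n+m$.
\end{lemma}

\begin{proof}
Increasing $n$, we may assume that $k=n+m$. Let $X=u^-$ if $u$ is a segment, and $X=\alpha\cup A$ if $u=(\alpha,A)$. Define $Y$ from $v$ in the same way. Then $X\subset a^-$ and $Y\subset b^+$.

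The set $F^n(X)$ is path connected and meets $a^+$. It contains a proper ray lying in $a^-$, since it contains either $u^-$ or $F^n(A)\subset A$. Thus $F^n(X)\cup a^+$ contains a path joining $a^-$ and $a^+$. Likewise $F^{-m}(Y)\cup b^-$ contains a path joining $b^-$ and $b^+$. Therefore these two sets meet. Now $F^n(X)$ misses $b^-$ because $F^{-n}(b^-)\subset b^-$, and similarly $F^{-m}(Y)$ misses $a^+$. Also $a^+\cap b^-=\emptyset$. So there is $x\in X$ with $F^k(x)\in Y$.

If $u$ is a source then $x\notin A$, because $F^k(A)\subset A\subset a^-$ misses $Y$. If $v=(\beta,B)$ is a sink then $F^k(x)\notin B$ for the same reason. Hence $x\in u^-$ and $F^k(x)\in v^+$.

Finally, if $v$ is a segment then $a^-\subset P\sm b^+\subset v^-$, and if $u$ is a segment then $b^+\subset P\sm a^-\subset u^+$. This gives $u\prec v$ in all cases.
\end{proof}

Call $\Lambda\in\{\Gamma,\Gamma_1,\Gamma_0\}$ \emph{transitive} if $F$ induces a transitive map of $P/\Lambda$. In that case a dense set of points of $P$ are \emph{$\Lambda$-generic}, meaning that their forward and backward orbits both project densely to $P/\Lambda$. The group $\Gamma$ is transitive. If $\hf$ is transitive, then the preimage of $D$ in $\hS$ is connected, since its components are invariant. It is then identified with $P/\Gamma_1$, so $\Gamma_1$ is transitive and $T\mapsto[T]$ maps $\Gamma$ onto $H_1(S,\Z)$. In the same way, $\Gamma_0$ is transitive if $\tf$ is.

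\begin{lemma}\label{lm:visit}
Let $\Lambda$ be transitive, $x$ a $\Lambda$-generic point and $a,b$ admissible segments. There are arbitrarily large $s$ such that some $\gamma_x|_{[s,t]}$ has the same end leaves as a $\Lambda$-translate of $b$. Moreover, $a\to Tb$ for some $T\in\Lambda$.
\end{lemma}

\begin{proof}
If $F^n(b^-)$ meets $b^+$, then the open set $\inter b^-\cap F^{-n-2}(\inter b^+)$ is nonempty. The forward orbit of $x$ enters its $\Lambda$-translates infinitely often, which proves the first statement. In particular $\gamma_x$ runs through the leaves of some $T_1a$ and later through those of some $T_2b$, with $T_1,T_2\in\Lambda$. Then $a\to T_1^{-1}T_2b$.
\end{proof}

The next lemma uses the dual function argument of \cite{LC, LCT}.

\begin{lemma}\label{lm:bounded}
Suppose that the classes of periodic transverse paths positively span. Then:
\begin{enumerate}
\item $\theta$ is onto, so $p(P)$ is the whole preimage of $D$ in $\tS$.
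\item There is $L>0$ bounding the diameters of all the sets $p(\phi)$, with $\phi$ a leaf, and $p(\gamma_x([0,1]))$, with $x\in P$.
\item For each periodic transverse path $\lambda$ there is $M$ such that every leaf meets $R\lambda([0,1))$ for at most $M$ elements $R\in\Gamma$.
\item Given a leaf $\phi$, an admissible segment meets $R\phi$ for only finitely many $R\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many periodic transverse paths whose classes positively span, including the path $\lambda$ of (3). By lemma \ref{lm:visit}, a $\Gamma$-generic trajectory meets a translate of a leaf of each of them and then returns to a translate of its initial leaf. This gives one more periodic path. After sliding along leaves, its loop in $D$ meets all the other loops, and the union $Y$ of all the loops is a finite connected graph.

As $Y$ is connected and $H_1(Y,\R)\to H_1(S,\R)$ is onto, we have $H^1(S\sm Y,\R)\cong H_1(S,Y;\R)=0$. So the components of $S\sm Y$ are disks, and their lifts to $\tS$ have uniformly bounded diameter. It also follows that $\pi_1(Y)\to\pi_1(S)$ is onto, which gives (1).

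Some combination of the loops with positive integer weights is null-homologous. Intersection with this cycle defines a locally constant function $\delta\colon S\sm Y\to\Z$, which takes finitely many values. All the loops cross the leaves in the same direction. Hence $\delta$ is monotone along the projection of a leaf, and at each point of $Y$ it jumps by at least the number of strands through that point. So every projected leaf meets the loops at most $M=\max\delta-\min\delta$ times, counted with multiplicity. This proves (3) and bounds the diameter of $p(\phi)$.

Every leaf met by $\gamma_x([0,1])$ is met by the isotopy path from $x$ to $F(x)$. The image of that path in $\tS$ has uniformly bounded diameter, so (2) follows. If $b$ is admissible, then $b\to Tb$ for some $T\in\Gamma$. Thus one period of a $T$-periodic path meets all the leaves of $b$, and (4) follows from (3).
\end{proof}

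An \emph{axis} is a $T$-periodic transverse path $\lambda$, with $[T]\neq0$, all of whose subsegments are admissible. The path $p\lambda$ stays at bounded distance from a $\theta(T)$-invariant geodesic, parametrized equivariantly. We denote the endpoints of this geodesic by $\lambda(\pm\infty)\in\partial\tS$.

\section{Proof of Theorem \ref{th:main}}

We will derive theorem \ref{th:main} from the following statement.

\begin{theorem}\label{th:tech}
Suppose that $f$ is transitive and that the classes of periodic transverse paths positively span. Suppose also that there are admissible segments $c\pitchfork c'$ such that $\{[T]: T\in\Gamma,\ c'\to Tc\}$ positively spans. Then conditions \textup{(1)} and \textup{(5)} of theorem \ref{th:main} hold.
\end{theorem}

\begin{proof}[Proof of theorem \ref{th:main} assuming theorem \ref{th:tech}]
Taking $k=1$, $n_1=0$ and $T_1$ the identity shows that (5) implies (4). Clearly (4) implies (3), and (3) implies (2). It remains to show that each of (1) and (2) implies the hypotheses of theorem \ref{th:tech}.

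\smallskip
\emph{Assume \textup{(1)}.} By theorem \ref{th:periodic} there are finitely many periodic orbits whose rotation vectors are nonzero and positively span. They lie in $D$, since the lifts of points of $S\sm D$ are fixed by $\tf$. Their trajectories, reparametrized, are $T_i$-periodic axes $\lambda_i$, and the classes $[T_i]$ positively span. In particular lemma \ref{lm:bounded} applies.

For each $i$ there is $j$ with $[T_i]\wedge[T_j]\ne0$, and the two corresponding closed geodesics intersect transversally. Since $\theta$ is onto, the endpoints of some translate of $\lambda_j$ separate those of $\lambda_i$ in $\partial\tS$. Since leaves have bounded images, lemma \ref{lm:cross} applies to long subsegments of these two axes. So a subsegment $c_i$ of $\lambda_i$ crosses an admissible segment $c_i'$.

Put $c=c_1$ and $c'=c_1'$. By lemma \ref{lm:visit} there are $R_i,R_i'\in\Gamma$ with $c'\to R_ic_i'$ and $c_i'\to R_i'c$. For large $k$ we then have
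$$c'\to R_ic_i'\pitchfork R_ic_i\to R_iT_i^kc_i\pitchfork R_iT_i^kc_i'\to R_iT_i^kR_i'c.$$
Lemma \ref{lm:forcing} gives $c'\to R_iT_i^kR_i'c$, and the classes $k[T_i]+[R_i]+[R_i']$ positively span when $k$ is large.

\smallskip
\emph{Assume \textup{(2)}.} Let $a,b$ be admissible and $w\in H_1(S,\Z)$. Applying lemma \ref{lm:visit} with $\Lambda=\Gamma_1$ to a suitable translate of $b$, we find $T$ with $[T]=w$ and $a\to Tb$. The case $a=b$ gives periodic transverse paths of every class, so lemma \ref{lm:bounded} applies. It now suffices to find any two admissible segments that cross. Suppose that there are none. We reach a contradiction by studying a band of leaves, as in \cite{LCT, GLP}.

Let $\gamma$ be the trajectory of a $\Gamma_1$-generic point. By lemma \ref{lm:visit}, it meets a leaf $\phi$ and later a leaf $T\phi$ with $[T]=0$. Let $\lambda$ be $T$-periodic with $\lambda(0)\in\phi$, and let $E\cong\R^2$ be the union of the leaves met by $\lambda$. The path $\lambda$ is a properly embedded line. The upper and lower halves of $E$ lie on different sides of it, and $T$ preserves each side and adds $1$ to the first coordinate of $E$.

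The map $hp$ is bounded on $E$, because $[T]=0$ and leaves have bounded images. It is unbounded on each half of $\gamma$. So each $\Gamma$-translate of $\gamma$ that meets $E$ does so during a bounded open interval of time. Call its restriction to the closure of that interval a \emph{passage}. Passages are admissible. Without its endpoints, a passage is the graph of a continuous function over an interval $(s,t)$, which is bounded by lemma \ref{lm:bounded}(4). At each end the function tends to $+\infty$ or $-\infty$, according to the side of $\lambda$ that contains the endpoint.

The end leaves of a passage lie outside $E$. An initial leaf has $E$ on its forward side and a final leaf has $E$ on its backward side, so no leaf is of both kinds. Two passages with the same initial leaf have the same $s$ and start on the same side of $\lambda$, and similarly for final leaves.

The passage $a$ of $\gamma$ itself has $t-s>1$. Suppose that it starts and ends on the same side of $\lambda$. Then $a$ and $Ta$ have four distinct end leaves, and the difference of their functions tends to infinities of opposite signs at the two ends of $(s+1,t)$. By lemma \ref{lm:cross} they cross, which is excluded. So $a$ changes sides, say downwards. If a passage $a'$ went upwards, the interval of some $T^ka'$ would overlap $(s,t)$. The same argument on the overlap would give $a\pitchfork T^ka'$. Thus every passage that changes sides goes downwards.

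The loop defined by $\lambda$ is nowhere dense in $S$. So there are $n_0$ and arbitrarily large $n$ such that $\gamma(n_0)$ and $\gamma(n)$ project to the same component of its complement. As $[T]=0$, the projection of $\gamma|_{[n_0,n]}$ has algebraic intersection number $0$ with the loop. This number is a sum over the cosets $R\langle T\rangle$ of terms in $\{-1,0,1\}$, each recording the sides of $R\lambda$ that contain $\gamma(n_0)$ and $\gamma(n)$.

By lemma \ref{lm:bounded}(3), both points lie outside $RE$ for all but at most $2M$ cosets. For the remaining cosets the nonzero terms come from downward passages, so they all have the same sign. By lemma \ref{lm:visit} applied to $a$, the number of these terms tends to infinity with $n$. (Disjoint occurrences of translates of $a$ give distinct cosets, since $\gamma$ meets each $RE$ during a single interval.) This is a contradiction.
\end{proof}

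The next argument, which cuts a long orbit into boundedly many pieces and reassembles them, is modeled on Burago's estimate for periodic metrics \cite{Bur}.

\begin{proof}[Proof of corollary \ref{co:shape}]
Choose bounded open sets $U',V'\subset\tS$ that project onto $U,V$. Then $\hf^n(U)$ meets $V+w$ if and only if $\tf^n(U')$ meets $TV'$ for some $T\in G$ with $[T]=w$. When this happens, condition (5) with $K\supset U'\cup V'$ shows that $\tf^{k(n+N)}(U')$ meets $T^kV'$ for all $k\ge1$. Hence $w/(n+N)\in\rho(\tf)$, which is the second inclusion.

Now let $w\in n\rho(\tf)\cap H_1(S,\Z)$, with $n\ge0$. Below, $O(1)$ denotes a quantity bounded independently of $n$ and $w$. By Carath\'eodory's theorem, $w=\sum_{i=0}^{2g}s_iv_i$, where $s_i\ge0$, $\sum s_i=n$ and each $v_i$ is a limit \eqref{eq:rot}. For each $i$, choose an orbit piece of length $l>s_i$ whose mean displacement is within $1/(s_i+1)$ of $v_i$. Interpolate the values of $h$ along it by a piecewise affine path $y\colon[0,l]\to H_1(S,\R)\cong\R^{2g}$.

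Apply theorem \ref{th:SW}, with $t=s_i/l$, to the normalizations of the measures with densities $1,C+y_1',\dots,C+y_{2g}'$, where $C$ is large. This gives at most $2g+1$ disjoint intervals of total length $s_i$, on which the increments of $y$ add up to $\frac{s_i}{l}(y(l)-y(0))=s_iv_i+O(1)$. Round their endpoints down to integers. Doing so for all $i$, we get at most $(2g+1)^2$ orbit pieces, whose lengths $n_j$ add up to $n+O(1)$ and whose displacements add up to $w+O(1)$.

Fix a compact set $K_0$ that projects onto $S$. The pieces give elements $T_j\in G$ with $\tf^{n_j}(K_0)\cap T_jK_0\ne\emptyset$ and $\sum[T_j]=w+O(1)$. So $w-\sum[T_j]=[T_0]$ for some $T_0$ in a fixed finite subset of $G$. Take a compact $K\supset K_0$ that meets its translates by all elements of this subset, and apply (5) to $T_0$ and the $T_j$, with $n_0=0$. We find that $\hf^m(U)$ meets $V+w$ for all $m\ge n+O(1)$, which is the first inclusion. Since $\rho(\tf)$ is convex and contains $0$, both inclusions persist when $N$ is increased.
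\end{proof}

\subsection{Proof of theorem \ref{th:tech}}

We assume the hypotheses of the theorem, so lemma \ref{lm:bounded} applies throughout. These hypotheses are preserved when $f$ is replaced by $f^{-1}$ and all transverse paths are reversed. So each statement about sources has a counterpart for sinks. By lemma \ref{lm:forcing},
\begin{equation}\label{eq:semigroup}
c'\to_nTc\ \text{ and }\ c'\to_mT'c\quad\Longrightarrow\quad c'\to_{n+m}TT'c.
\end{equation}

\begin{proposition}\label{pr:axes}
Every nonzero $w\in H_1(S,\Z)$ has a positive multiple which is the class of an axis. Moreover, $0\in\inter\rho(\tf)$.
\end{proposition}

\begin{proof}
The set $\{[T]:c'\to Tc\}$ positively spans, and it is closed under addition by \eqref{eq:semigroup}. So there are $T$ and $n$ such that $c'\to_nTc$ and $[T]$ is a positive multiple of $w$. Then $c'\to_{kn}T^kc$ for all $k\ge1$.

Let $\phi$ be the leaf through a common point of $c$ and $c'$. For each $k$, some trajectory meets $\phi$ and later $T^k\phi$, within time $kn$. The case $k=1$ gives a $T$-periodic transverse path, and the general case shows that it is an axis.

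By lemma \ref{lm:bounded}(2), we also get orbit pieces of length at most $kn$ with displacement $k[T]+O(1)$. Their lengths are bounded below by a positive multiple of $k$ for large $k$, since $h\tf-h$ is bounded. Hence $\rho(\tf)$ contains a positive multiple of $w$. As $w$ is arbitrary and $\rho(\tf)$ is convex, $0$ is an interior point.
\end{proof}

This proves (1). We next show that axes can intercept the segments heading in any given direction.

\begin{proposition}\label{pr:barrier}
Let $K\subset\tS$ be compact, and let $J\subset\partial\tS$ be an open arc with an endpoint $\zeta$. There are an axis $\lambda$ with $\lambda(+\infty)\in J$ and an open neighborhood $O$ of $\zeta$ in $\tS\cup\partial\tS$ with the following property. For each compact $K'\subset\tS$ there is a subsegment $b$ of $\lambda$ such that, if $a$ is a segment and $p(a)\subset K'$ has one endpoint in $K$ and the other in $O$, then $a\pitchfork Rb$ for some $R\in\Gamma_0$.
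\end{proposition}

\begin{proof}
We first find, among the translates of finitely many axes, axes whose geodesics lie arbitrarily far from $K$, separate $K$ from $\zeta$, do not have $\zeta$ as an endpoint, and have their forward endpoint in $J$.

If $g=1$, proposition \ref{pr:axes} gives an axis whose direction lies in $J$ and is not parallel to $\zeta$. Suitable translates of it have these properties.

If $g\ge2$, let $\xi_1,\eta_1,\dots,\xi_g,\eta_g$ be a symplectic basis of $H_1(S,\Z)$. Choose axes whose classes are positive multiples of $\pm\xi_i$, $\pm\eta_i$ and $\pm(\xi_1+\dots+\xi_g)$. The intersection numbers show that the union of their closed geodesics is connected. As in lemma \ref{lm:bounded}, its complement consists of disks with bounded lifts, and a combination of the oriented geodesics with positive weights has a bounded dual function $\delta$.

Take a geodesic ray to $\zeta$ which avoids the vertices of the lifted graph and lies in no lifted geodesic. It crosses infinitely many lifted geodesics, each of them once. Since $\delta$ is bounded, it crosses infinitely many in each of the two directions. The lifted geodesics form a locally finite family. So those crossed by the ray leave every compact set and shrink to $\zeta$ in the disk model, with one endpoint on each side of $\zeta$. For one of the two crossing directions, the forward endpoints eventually lie in $J$. This gives the required axes.

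In both cases there is $d$ such that each projected axis under consideration is homotopic to its geodesic by a homotopy moving points at most $d$. Choose one of them, $\lambda$, whose geodesic $\ell$ is at distance more than $d+L$ from $K$. Choose $O$ so that $O\cap\tS$ lies on the other side of $\ell$, also at distance more than $d+L$. Then every path from $K$ to $O\cap \tS$ has odd intersection number with $p\lambda$, and the image of a leaf misses $p\lambda$ if it meets $K\cup O$.

Given $K'$, take $b$ so long that the rest of $p\lambda$, including the endpoints of $p(b)$, is at distance more than $L$ from $K'$. The conclusion follows from lemma \ref{lm:cross}.
\end{proof}

\begin{proposition}\label{pr:source}
Let $\Lambda$ be transitive and $U\subset\tS$ a nonempty open set. There are $k\ge0$, a source $e=(\alpha,A)$ with $p(\alpha)\subset\tf^k(U)$, a $\Lambda$-generic point $x$ and $s\in\R$ such that $e\to\gamma_x|_{[s',t]}$ whenever $s\le s'<t$.
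\end{proposition}

\begin{proof}
The open set $p^{-1}(U)$ is nonempty by lemma \ref{lm:bounded}(1). Choose a $\Lambda$-generic point $x$ in it. We note that
\begin{equation}\label{eq:noline}
hp(\gamma_x([0,\infty)))\text{ is not contained in a bounded neighborhood of a line.}
\end{equation}
Indeed, the forward orbit of $x$ projects densely to $S$. If \eqref{eq:noline} failed, all displacements $h(\tf^n(z))-h(z)$ would lie at bounded distance from a line, and $\rho(\tf)$ would have empty interior.

Let $\phi_0$ be the leaf through $\gamma_x(1/2)$. Choose a path connected neighborhood $W\subset p^{-1}(U)$ of $x$ with $W\subset\inter\phi_0^-$ and $F(W)\subset\inter\phi_0^+$. There are $n\ge1$ and $T\in\Gamma$ such that $y=T^{-1}F^n(x)\in W$. Let $\mathcal L_x$ and $\mathcal L_y$ be the sets of leaves met by $\gamma_x$ and $\gamma_y$ from $\phi_0$ onwards. Their intersection is an initial part of each, since segments with the same end leaves meet the same leaves.

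Neither set contains the other. If one were a proper subset of the other, all its leaves would meet a single segment. The corresponding forward trajectory would then have bounded image in $\tS$, contradicting \eqref{eq:noline} because $\gamma_y(t)=T^{-1}\gamma_x(t+n)$. If $\mathcal L_x=\mathcal L_y$, then by induction $\gamma_x$ meets the leaves $T^j\phi_0$, $j\ge0$, at increasing times $t_j$. We have $t_j\to\infty$ by lemma \ref{lm:bounded}(4), and $\gamma_x|_{[t_j,t_{j+1}]}$ meets the same leaves as $T^j\gamma_x|_{[t_0,t_1]}$. So $hp\gamma_x(t)$ stays at bounded distance from $\R[T]$ for $t\ge0$, again contradicting \eqref{eq:noline}.

Choose $\psi_x\in\mathcal L_x\sm\mathcal L_y$ and $\psi_y\in\mathcal L_y\sm\mathcal L_x$, and put $A=\psi_y^+$. Then $\gamma_x$ misses $A$ and $\gamma_y$ misses $\psi_x^+$, so $A\cap\psi_x^+=\emptyset$ by \eqref{eq:disjoint}. Take $k\ge0$ with $F^k(y)\in A$, and let $\alpha$ be the image under $F^k$ of a path from $x$ to $y$ in $W$.

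By \eqref{eq:noline} and lemma \ref{lm:bounded}(2), there is $s>k$ such that $\gamma_x(s)\in\psi_x^+$ and the leaf $\phi$ through $\gamma_x(s)$ misses $\alpha$. Since $\gamma_x(k)\in\alpha$, we have $\alpha\cup A\subset\phi^-$, and the conclusion follows.
\end{proof}

\begin{proposition}\label{pr:mixing}
The map $\tf$ is topologically mixing.
\end{proposition}

\begin{proof}
Let $U,V\subset\tS$ be nonempty open sets. Apply proposition \ref{pr:source} to $U$ with $\Lambda=\Gamma$, obtaining $e=(\alpha,A)$, $x$ and $s$. Let $\phi$ be the leaf through $\gamma_x(s)$. Say that a leaf $\psi$ is \emph{reached} if $e\to a$ for some segment $a$ from $\phi$ to $\psi$. Say that an axis $\lambda$ is \emph{reached} if the leaf through $\lambda(t)$ is reached for all large $t$.

\begin{claim}\label{cl:dense}
The forward endpoints of reached axes are dense in $\partial\tS$.
\end{claim}

\begin{proof}
Let $\Omega\subset\partial\tS$ be the set of accumulation points at infinity of the images of reached leaves. It is closed, and it contains the forward endpoints of reached axes. It is nonempty, because $p\gamma_x([s,\infty))$ is unbounded.

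Let $J$ be an open arc with an endpoint $\zeta\in\Omega$. Take $\lambda$ and $O$ from proposition \ref{pr:barrier}, with $K$ the closure of $p(\phi)$. Since leaves have bounded images, some reached leaf $\psi$ satisfies $p(\psi)\subset O$. Let $a$ be a segment from $\phi$ to $\psi$. After replacing $\lambda$ by a $\Gamma_0$-translate, $a$ crosses a subsegment $b=\lambda|_{[t_0,t_1]}$. For $t>t_1$ we have
$$e\to a\pitchfork b\to\lambda|_{[t_1,t]}.$$
By lemma \ref{lm:forcing}, some point of $\alpha\subset\phi^-$ has a forward iterate in $\psi_t^+$, where $\psi_t$ is the leaf through $\lambda(t)$. As $\psi_t^+\subset b^+$ misses $a^-=\phi^-$, the trajectory of that point contains a segment from $\phi$ to $\psi_t$. So $\lambda$ is reached, and $\lambda(+\infty)\in J\cap\Omega$.

It follows that $J$ cannot be a component of $\partial\tS\sm\Omega$. Hence $\Omega=\partial\tS$, and the argument applies to every open arc $J$.
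\end{proof}

Reversing time, we get a compact path $\beta$, with $p(\beta)$ contained in a backward iterate of $V$, and a family of axes $\mu$ whose backward endpoints are dense, with the following property: for all large $t$, some backward iterate of $\beta$ meets the backward half-plane of the leaf through $\mu(-t)$. Choose two such axes $\mu_0,\mu_1$ and two reached axes $\lambda_0,\lambda_1$, so that the four points $\lambda_0(+\infty),\mu_0(-\infty),\lambda_1(+\infty),\mu_1(-\infty)$ are distinct and in this cyclic order.

Choose paths $\sigma,\sigma'\colon\R\to P$, with $\alpha\subset\sigma$ and $\beta\subset\sigma'$, such that for $t\ge1$
$$\sigma(-t)=\lambda_0(t),\quad\sigma(t)=\lambda_1(t),\quad\sigma'(-t)=\mu_0(-t),\quad\sigma'(t)=\mu_1(-t).$$
The paths $p\sigma$ and $p\sigma'$ have odd intersection number. After translating $\sigma'$, $\beta$, $\mu_0$ and $\mu_1$ by one element of $\Gamma_0$, the same is true of $\sigma$ and $\sigma'$.

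Fix a large $t$. Let $A_i$ be the forward half-plane of the leaf through $\lambda_i(t)$, and $B_i$ the backward half-plane of the leaf through $\mu_i(-t)$. The set $p(\partial A_i)$ lies in a small neighborhood of $\lambda_i(+\infty)$. So $\partial A_i$ misses both $\sigma'$ and a path, chosen beforehand, from $\sigma'(0)$ to $\lambda_i(0)$. Since $\lambda_i(0)\notin A_i$, we get $\sigma'\cap A_i=\emptyset$. In the same way $\sigma\cap B_j=\emptyset$. By \eqref{eq:disjoint}, $A_i\cap B_j=\emptyset$ for all $i,j$. The paths $\sigma$ and $\sigma'$ now show that $(A_0,A_1)$ and $(B_0,B_1)$ are linked.

For all large $n$ and $m$, the path $F^n(\alpha)$ meets both $A_i$ and the path $F^{-m}(\beta)$ meets both $B_j$. Therefore
$$\big(A_0\cup F^n(\alpha)\cup A_1\big)\cap\big(B_0\cup F^{-m}(\beta)\cup B_1\big)\ne\emptyset.$$
But $F^n(\alpha)$ misses $B_j$, because $\alpha$ does and $F^{-n}(B_j)\subset B_j$. Likewise $F^{-m}(\beta)$ misses $A_i$. Hence $F^{n+m}(\alpha)$ meets $\beta$. Applying $p$, we see that all sufficiently large iterates of $U$ meet $V$.
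\end{proof}

We now know that $\Gamma_0$ is transitive, and this allows us to control the times. Say that $T\in G$ is \emph{attained in time $n$} if $c'\to_nQc$ for some $Q\in\theta^{-1}(T)$. It is then attained at all later times. Since $\theta$ is onto, lemma \ref{lm:visit} with $\Lambda=\Gamma_0$ shows that every $T\in G$ is attained at some time.

\begin{claim}\label{cl:delay}
For every compact $K\subset\tS$ there is $N_1$ such that, if $n\ge0$ and $\tf^n(K)\cap TK\ne\emptyset$, then $T$ is attained in time $n+N_1$.
\end{claim}

\begin{proof}
Apply proposition \ref{pr:barrier} at every $\zeta\in\partial\tS$. Finitely many of the resulting neighborhoods cover $\partial\tS$, and so they cover the boundary of a large closed ball $K'$ whose interior contains $K$. We obtain admissible segments $b_1,\dots,b_r$ with the following property: if $a$ is a segment and $p(a)\subset K'$ has one endpoint in $K$ and the other in $\partial K'$, then $a$ crosses a $\Gamma_0$-translate of some $b_i$. By lemma \ref{lm:visit}, there are $N_0$ and $R_i,R_i'\in\Gamma_0$ such that
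$$R_ic'\to_{N_0}b_i\quad\text{and}\quad b_i\to_{N_0}R_i'c\qquad(1\le i\le r).$$
Choose $N_1\ge2N_0$ so that each of the finitely many $T$ with $K'\cap TK'\ne\emptyset$ is attained in time $N_1$.

Now suppose that $K'\cap TK'=\emptyset$, $z\in K$ and $\tf^n(z)\in TK$. Then $z$ is not fixed by $\tf$, so $z=p(x)$ for some $x\in P$. Let $a$ be the part of $\gamma_x|_{[0,n]}$ before its image first meets $\partial K'$, and let $a'$ be the part after its image last meets $T\partial K'$. Then $a\to_na'$. There are indices $i,j$ and elements $R\in\Gamma_0$ and $Q\in\theta^{-1}(T)$ with $a\pitchfork Rb_i$ and $a'\pitchfork Qb_j$. Thus
$$RR_ic'\to_{N_0}Rb_i\pitchfork a\to_na'\pitchfork Qb_j\to_{N_0}QR_j'c.$$
By lemma \ref{lm:forcing}, $c'\to_{n+2N_0}(RR_i)^{-1}QR_j'c$. Since $\theta((RR_i)^{-1}QR_j')=T$, the claim follows.
\end{proof}

To prove (5), let $U$, $V$ and $K$ be given. Apply proposition \ref{pr:source} and lemma \ref{lm:visit} with $\Lambda=\Gamma_0$, and translate the resulting source by an element of $\Gamma_0$. Do the same for $V$ with time reversed. We obtain a source $e=(\alpha,A)$, a sink $e'=(\beta,B)$ and integers $k_1,k_2,N_2\ge0$ such that
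$$p(\alpha)\subset\tf^{k_1}(U),\qquad p(\beta)\subset\tf^{-k_2}(V),\qquad e\to_{N_2}c,\qquad c'\to_{N_2}e'.$$

Let $T_i$ and $n_i$ be as in (5), and put $n=n_1+\dots+n_k+kN_1$. By claim \ref{cl:delay} and \eqref{eq:semigroup}, there is $Q\in\Gamma$ with $\theta(Q)=T_1\cdots T_k$ and $c'\to_nQc$. Then
$$e\to_{N_2}c\pitchfork c'\to_nQc\pitchfork Qc'\to_{N_2}Qe'.$$
By lemma \ref{lm:forcing}, $F^j(\alpha)$ meets $Q\beta$ for every $j\ge n+2N_2$. Applying $p$, we conclude that $\tf^m(U)$ meets $T_1\cdots T_k(V)$ for every $m\ge n+2N_2+k_1+k_2$. So (5) holds with $N=N_1+2N_2+k_1+k_2$, and theorem \ref{th:tech} is proved. \qed

\end{document}
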